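\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\HFK}{\widehat{HFK}}

\begin{document}

\title{Knot Floer homology and incompressible Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juh\'asz proved that, for a knot $K$ of genus $g,$ the rank of
$\HFK(K,g)$ bounds the number of disjoint non-isotopic minimal genus
Seifert surfaces. We show that there is no such bound for
incompressible Seifert surfaces, and that the failure begins at the
smallest possible rank. For all $g\ge 3$ and $n>0$ we construct a
hyperbolic knot of genus $g$ with $\HFK(K,g)\approx\mathbb{Z}^2$ that
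has more than $n$ pairwise disjoint non-isotopic incompressible
Seifert surfaces. Each of these knots has a unique minimal genus
Seifert surface, and the complementary sutured manifold of this
surface depends only on $g.$
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

We regard the Seifert surfaces of a knot $K\subset S^3$ as properly
embedded in its exterior $X(K),$ and call two of them equivalent if
they are isotopic there. Kakimizu \cite{Kak} organized them into two
simplicial complexes.

\begin{defn}
The vertices of $IS(K)$ are the equivalence classes of incompressible
Seifert surfaces of $K.$ Distinct vertices span a simplex when they
have pairwise disjoint representatives. The full subcomplex on the
surfaces of minimal genus is denoted by $MS(K).$
\end{defn}

Let $g$ be the genus of $K.$ Juh\'asz \cite{J3} showed that if $n>0$
and $\operatorname{rk}\HFK(K,g)<2^{n+1},$ then $\dim MS(K)<n,$ and
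that $MS(K)$ is a single point if the rank is less than four. If the
rank is one, then $K$ is fibred \cite{Ni,J2}, so even $IS(K)$ is a
point. This raises the question of whether the top knot Floer group
always controls the larger complex $IS(K).$

The purpose of this paper is to answer this question in the negative.
We show in Theorem \ref{thm:main} that $\dim IS(K)$ is unbounded among
the hyperbolic knots of any fixed genus $g\ge3$ for which
$\HFK(K,g)$ has rank two. Knots of rank two are called \emph{nearly
fibred}. The sutured manifold complementary to the minimal genus
Seifert surface is the same for all our examples of genus $g,$ so no
invariant of this sutured manifold can bound $\dim IS(K)$ either.

The closest earlier result is due to Baker and Manjarrez-Guti\'errez
\cite{BM}, who found nearly fibred knots with a second incompressible
Seifert surface. They use what they call isolating guts, and our
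starting point, the manifold $M_0$ below, is of this kind. Tsutsumi
\cite{Ts} constructed hyperbolic knots of fixed genus with arbitrarily
many disjoint minimal genus Seifert surfaces, but by \cite{J3} the top
ranks of these knots tend to infinity. For recent work on the topology
of $IS(K)$ see \cite{PYZC}.

Our surfaces are described by their level sets in a product, in the
spirit of Hatcher and Thurston \cite{HT} and of Eudave-Mu\~noz's
disjoint closed surfaces in tunnel number one knot exteriors
\cite{EM}. Lemma \ref{lem:disc} is a variant of a lemma of Masur and
Schleimer \cite{MS} on discs in $I$-bundles. Plumbing a Hopf band along
an arc that is far away in the arc complex is an idea of Colin and
Honda \cite{CH}.

We now collect the facts that we need. For the basic notions
concerning a sutured manifold $(M,\gamma)$ see \cite{J1,J2}. We write
$R_\pm$ for $R_\pm(\gamma),$ and $S^3(R)$ for the sutured manifold
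complementary to a Seifert surface $R.$ A \emph{product handle} is a
copy of $(\text{band})\times I$ attached to $\gamma$ along
$(\text{ends of the band})\times I.$ The following statements are
\cite[Theorems 1.5 and 1.4]{J2} and \cite[Lemma 9.13]{J1}.

\begin{thm}\label{thm:sfh}
\begin{enumerate}
\item If $R$ is a Seifert surface of a knot $K,$ then
$SFH(S^3(R))\approx\HFK(K,g(R)).$
\item If $(M,\gamma)$ is taut and balanced, then $SFH(M,\gamma)$
contains a copy of $\mathbb{Z}.$
\item Attaching a product handle to a balanced sutured manifold does
not change $SFH.$
\end{enumerate}
\end{thm}

Recall also that $\HFK(K,j)=0$ for $j>g(K)$ \cite{OS}.

Let $R$ be a connected Seifert surface of a link, and let $M=S^3(R).$
We write the link exterior as
\begin{equation}\label{eq:X}
X=M\cup(R\times[0,1]),
\end{equation}
where $R\times\{0\}$ is glued to $R_+$ by a map $\iota_+,$ and
$R\times\{1\}$ is glued to $R_-$ by a map $\iota_-\circ f.$ Here $f$ is
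a diffeomorphism of $R$ that fixes $\partial R$ pointwise.

In these terms, \emph{plumbing a Hopf band} along an arc
$\alpha\subset R$ is the following operation. Attach a band to $R$ at
$\partial\alpha,$ attach the corresponding product handle to $M,$ and
extend $\iota_\pm$ and $f$ by the identity. This replaces the ambient
manifold $S^3$ by $S^1\times S^2.$ Let $\kappa$ be the union of
$\alpha$ and the core of the band, and replace $f$ by
$f\circ T_\kappa^{\pm1},$ where $T_\kappa$ is the Dehn twist. This is an
integral surgery on a curve that meets the non-separating sphere once,
so the ambient manifold becomes $S^3$ again. Either sign is allowed.
Note that the new sutured manifold depends only on the endpoints of
$\alpha.$

For a curve $q$ on a surface $E,$ we denote by $A(q)$ an annular
neighborhood of $q,$ and by $E\setminus q$ the surface
$E\setminus\operatorname{Int}A(q).$ Geometric intersection number is
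denoted by $i(\cdot,\cdot).$ Endpoints of arcs may slide along the
boundary.

Let $E$ be a compact connected oriented surface with boundary, with
$\chi(E)<0,$ that is not a pair of pants. The vertices of the \emph{arc
and curve graph} of $E$ are the isotopy classes of essential arcs and of
essential non-peripheral curves, and its edges represent disjointness.
Suppose that $E$ is an essential subsurface of a hyperbolic surface,
and make $\partial E$ and all curves and arcs geodesic. A curve or arc
$x$ \emph{cuts} $E$ if it meets the interior of $E.$ If $x$ and $y$ cut
$E,$ then $d_E(x,y)$ is the diameter, in the arc and curve graph of $E,$
of the set of all components of $x\cap E$ and $y\cap E.$ The function
$d_E$ satisfies the triangle inequality, and has two further properties.

\begin{enumerate}
\item[(D1)] There is a constant $C\ge1$ such that $d_E(x,y)\le C$
whenever $x$ and $y$ cut $E$ and $i(x,y)\le2.$
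\item[(D2)] There is a diffeomorphism $\theta$ of $E,$ fixing
$\partial E$ pointwise, such that $d_E(\theta^Nx,y)\to\infty$ as
$N\to\infty,$ for all $x$ and $y$ that cut $E.$
\end{enumerate}

Property (D1) holds because the graph is connected, and there are only
finitely many pairs of vertices with intersection number at most two,
up to diffeomorphism. We will only meet finitely many topological types
of $E,$ and we use the same $C$ for all of them. In (D2) any
pseudo-Anosov class will do, by \cite[Proposition 4.6]{MM1} and
\cite[Section 2]{MM2}.

\section{The results}

We first give a general construction of incompressible Seifert
surfaces. It rests on two lemmas about discs.

\begin{defn}
Let $\delta$ be a union of boundary components of a compact surface $E.$
Two essential curves $x_0,x_1\subset E$ are \emph{distant in}
$(E,\delta)$ if there are no disjoint essential arcs $a_0,a_1$ with
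endpoints on $\delta$ such that $i(a_0,x_0)\le2$ and $i(a_1,x_1)\le2.$
\end{defn}

\begin{lem}\label{lem:disc}
Let $x_0$ and $x_1$ be distant in $(E,\delta),$ and let
$D\subset E\times[0,1]$ be a properly embedded disc. Suppose that
$\partial D$ misses $(\partial E\setminus\delta)\times[0,1],$ and meets
each of $x_0\times\{0\}$ and $x_1\times\{1\}$ at most twice. Then
$\partial D$ bounds a disc in $\partial(E\times[0,1]).$
\end{lem}

\begin{proof}
Suppose not. Put $\partial D$ in minimal position with the union of
$\partial E\times\{0,1\},$ $x_0\times\{0\}$ and $x_1\times\{1\}.$ This
preserves the hypotheses. The surfaces $E\times\{0\},$ $E\times\{1\}$
and $\partial E\times[0,1]$ are $\pi_1$-injective, so none of them
contains $\partial D.$ Hence $\partial D$ consists of $2s>0$ vertical
arcs in $\delta\times[0,1],$ which we call \emph{sides}, joined
alternately by essential arcs in $E\times\{0\}$ and in $E\times\{1\}.$

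Perturb $D$ so that the height function is Morse on its interior, with
distinct critical values and no critical points near $\partial D.$
Every level set meets every side exactly once. Call a critical point a
\emph{crossing} if the component of the level set containing it has
four endpoints. These endpoints lie on four different sides, and the
components belonging to different crossings are disjoint. If we
collapse each side to a point, then $D$ becomes a $2s$-gon in which the
crossings span quadrilaterals with disjoint interiors. So there are at
most $s-1$ crossings. Since $4(s-1)<2\cdot2s,$ some side $\sigma$ meets
the component of at most one crossing.

Follow the level arc that ends on $\sigma$ as the height increases from
$0$ to $1.$ At a critical point other than a crossing, the arcs before
and after join the same two sides. So they are homotopic in $D,$ and
their projections are homotopic in $E.$ At a crossing, the arcs before
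and after are related by a single saddle, so their projections can be
made disjoint. Thus the arcs $a_0\subset E\times\{0\}$ and
$a_1\subset E\times\{1\}$ of $\partial D$ that are adjacent to $\sigma$
satisfy $i(a_0,a_1)=0.$ They are essential, they end on $\delta,$ and
$i(a_j,x_j)\le2.$ This is a contradiction.
\end{proof}

\begin{lem}\label{lem:cut}
Let $S$ be a properly embedded two-sided surface in a $3$-manifold $X,$
and let $G$ be a properly embedded two-sided surface in $X$ cut along
$S.$ Suppose that $G$ is $\pi_1$-injective in $X,$ and that no
component of $\partial S$ or $\partial G$ is null-homotopic in $X.$
Suppose also that every component $N$ of $X$ cut along $S\cup G$ has the
following property.
\begin{enumerate}
\item[$(*)$] If $D\subset N$ is a properly embedded disc whose boundary
lies in the copies of $S$ and $G,$ and meets the copies of $G$ in at
most one arc, then $\partial D$ bounds a disc in $\partial N.$
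\end{enumerate}
Then $S$ is incompressible.
\end{lem}

\begin{proof}
Otherwise choose a compressing disc $D$ for $S$ that meets $G$ in the
fewest components. A circle of $D\cap G$ would bound a disc in $G,$ and
surgery along an innermost such disc would reduce $D\cap G.$ If an arc
of $D\cap G$ cut off a disc from $G,$ then an outermost such disc would
split $D$ into two discs. Each would meet $G$ in fewer components, and
at least one would be a compressing disc. So $D\cap G$ consists of arcs
that are essential in $G.$

If $D\cap G=\emptyset,$ then $\partial D$ bounds a disc in $\partial N$
by $(*).$ This disc contains no component of $\partial S$ or
$\partial G,$ so it lies in $S,$ a contradiction. If
$D\cap G\neq\emptyset,$ let $D'$ be a disc cut off from $D$ by an
outermost arc $a.$ By $(*),$ the curve $\partial D'$ bounds a disc
$\Delta\subset\partial N.$ As $\Delta$ contains no component of
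$\partial G,$ it meets $\partial G$ in a single arc. This arc and $a$
cobound a disc in $G,$ again a contradiction.
\end{proof}

Now let $R$ be a Seifert surface of a knot $K,$ and write $X=X(K)$ as in
\eqref{eq:X}.

\begin{defn}\label{def:capped}
Let $Y$ be a compact connected oriented surface of positive genus with
one boundary component. A pair $(b,c)$ of non-separating curves on $R$
is \emph{capped by} $Y$ if there are disjoint copies $H_+$ and $H_-$ of
$Y\times I$ in $M$ with the following properties.
\begin{enumerate}
\item $H_+$ and $H_-$ meet $\partial M$ precisely in their vertical
annuli $\partial Y\times I.$ These annuli are $A(b)\times\{0\}\subset
R_+$ and $A(c)\times\{1\}\subset R_-,$ respectively.
\item The closure $M^\circ$ of $M\setminus(H_+\cup H_-),$ with the
suture of $M,$ is a product sutured manifold.
\end{enumerate}
\end{defn}

\begin{defn}\label{def:chain}
A \emph{chain} for $(b,c)$ is a sequence
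$(q_0,B_1,q_1,\dots,B_r,q_r)$ with $r\ge1.$ The $q_i$ are non-separating
curves on $R$ such that $q_0=b$ and $q_r\cap c=\emptyset.$ Each $B_i$ is
a connected subsurface of $\operatorname{Int}R$ with connected boundary
whose interior contains $A(q_{i-1})$ and $A(q_i).$ Put
$x_i=\partial B_i$ for $1\le i\le r,$ and $x_{r+1}=c.$ The chain is
\emph{tight} if for every $1\le i\le r$
\begin{enumerate}
\item[(T1)] $q_{i-1}$ and $q_i$ are distant in $(B_i,\partial B_i),$ and
\item[(T2)] $x_i$ and $x_{i+1}$ are distant in
$(R\setminus q_i,\partial A(q_i)).$
\end{enumerate}
\end{defn}

Given a chain, choose heights
$0=t_0<s_1<t_1<\dots<s_r<t_r<s_{r+1}<1,$ and let
\begin{equation}\label{eq:U}
U=\bigcup_{i=0}^rA(q_i)\times[t_i,s_{i+1}]\ \cup\
\bigcup_{i=1}^rB_i\times[s_i,t_i]\ \cup\
(R\setminus c)\times[s_{r+1},1].
\end{equation}
The frontier of $U$ in $R\times[0,1]$ has boundary
$\partial A(b)\times\{0\},$ $\partial A(c)\times\{1\}$ and
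$\partial R\times\{s_{r+1}\}.$ If $(b,c)$ is capped, we close up the
first four of these five curves using the frontiers of $H_+$ and $H_-$
in $M,$ which are four copies of $Y.$ We call the result the
\emph{surface of the chain}.

\begin{thm}\label{thm:chain}
Suppose that $R$ is incompressible and that $(b,c)$ is capped by $Y.$
Then the surface $S$ of any tight chain for $(b,c)$ is an
incompressible Seifert surface of $K,$ and
\[
\chi(S)=\chi(R)+4\chi(Y)+2\sum_{i=1}^r\chi(B_i).
\]
\end{thm}

\begin{proof}
The formula for $\chi(S)$ follows from \eqref{eq:U}. The normal
directions pointing into $U,$ into $H_+$ and out of $H_-$ fit together
to a co-orientation of $S.$ Since $\partial B_i$ is connected, the
curves $q_{i-1}$ and $q_i$ do not separate $B_i.$ So the part of $S$ in
$R\times[0,s_{r+1})$ is connected. Since $c$ is non-separating, every
component of $R\setminus(A(q_r)\cup A(c))$ is adjacent to $A(q_r).$
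Hence $S$ is connected. Its boundary is one longitude, so it is a
Seifert surface.

We apply Lemma \ref{lem:cut}. Let $G$ consist of the following level
surfaces:
\begin{itemize}
\item a copy of $A(q_i)$ at a height in $(t_i,s_{i+1}),$ for
$0\le i\le r;$
\item a copy of $R\setminus\operatorname{Int}B_i$ at a height in
$(s_i,t_i),$ for $1\le i\le r;$
\item a copy of $A(c)$ at a height in $(s_{r+1},1).$
\end{itemize}
All boundary curves of $G$ are essential in $R,$ and $R$ is
$\pi_1$-injective in $X.$ So it only remains to check $(*).$ There are
four kinds of pieces $N.$

(i) The piece containing $H_+,$ and the one containing $H_-,$ are copies
of $Y\times I$ that meet $G$ in the annulus $\partial Y\times I.$ The core
of this annulus separates $\partial N.$ Hence a curve that meets the
annulus in at most one arc can be isotoped into $Y\times\partial I.$ If
it is null-homotopic in $N,$ then it bounds a disc there.

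(ii) For $1\le i\le r$ there is a piece $B_i\times[0,1]$ that meets $G$
in $A(q_{i-1})\times\{0\}$ and $A(q_i)\times\{1\}.$ A disc as in $(*)$
meets each boundary curve of these annuli at most twice. So $(*)$
follows from (T1) and Lemma \ref{lem:disc}.

(iii) For $1\le i\le r$ there is a piece $(R\setminus q_i)\times[0,1].$
It meets $G$ in $(R\setminus\operatorname{Int}B_i)\times\{0\}$ and in
$(R\setminus\operatorname{Int}B_{i+1})\times\{1\},$ where for $i=r$ the
second surface is replaced by $A(c)\times\{1\}.$ The boundary of a disc
as in $(*)$ misses $\partial R\times[0,1],$ and meets $\partial G$ at
most twice. So $(*)$ follows from (T2) and Lemma \ref{lem:disc}.

(iv) The remaining piece is obtained from $M^\circ$ by attaching
collars of $(R\setminus b)\times\{0\}$ and $(R\setminus c)\times\{1\}.$
It is therefore a product, and the copies of $S$ and $G$ lie in its two
horizontal faces. A curve in such a face that is null-homotopic in $N$
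bounds a disc in the face.
\end{proof}

Next we construct the knots. Fix $g\ge3,$ a fibred knot $J$ of genus
$g-2,$ and let $Y$ be its fibre. Let $M_0=Y\times[0,6]$ be the sutured
manifold with the three sutures $\partial Y\times\{1,3,5\},$ where
$Y\times\{0\}\subset R_-.$ Thus $R_+$ consists of a copy of $Y$ and the
annulus $\partial Y\times[1,3],$ while $R_-$ consists of a copy of $Y$ and
the annulus $\partial Y\times[3,5].$ For a small $\varepsilon>0$ put
\[
H_+=Y\times[2-\varepsilon,2+\varepsilon],\qquad
H_-=Y\times[4-\varepsilon,4+\varepsilon].
\]
Removing $H_\pm$ from $M_0$ leaves three copies of $Y\times I$ with one
suture each, which is a product sutured manifold. We can also view $M_0$
as a solid torus $V$ with four products attached to it along disjoint
longitudinal annuli. One of the products is $Y\times I,$ and the other
three are collars of the sutures.

\begin{lem}\label{lem:M0}
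$SFH(M_0)\approx\mathbb{Z}^2.$
\end{lem}

\begin{proof}
The manifold $M_0$ is irreducible, $R_\pm$ are incompressible, and they
have Thurston norm $|\chi(Y)|.$ The projection $M_0\to Y$ restricts to a
map of degree $\pm1$ on any surface homologous to $R_+$ in
$H_2(M_0,\gamma).$ Such a surface therefore has norm at least
$|\chi(Y)|,$ so $M_0$ is taut.

We obtain $M_0$ from $R_-\times I$ by attaching the round handle $V,$ that
is, a $1$-handle and a $2$-handle running over it twice. This gives a
sutured diagram with two generators, which is admissible because
$H_2(M_0)=0.$ If the differential were non-zero, the homology would be
finite, contradicting Theorem \ref{thm:sfh}(2).
\end{proof}

The fibre of the $(2,1)$-cable of $J$ is the union of two fibres $Y_1$
and $Y_2$ of $J$ and a pair of pants $\Pi$ in the cable space. Let
\[
R_0=Y_1\cup\Pi.
\]
This surface has two boundary components, namely the cable and
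$\partial Y_2.$ Let $b\subset\Pi$ be a curve parallel to $\partial Y_2.$

Cutting $X(J)$ along $Y_1$ gives $Y\times[0,6],$ where we take
$Y_2=Y\times\{3\}.$ Cutting the cable space along $\Pi$ gives
$\Pi\times I,$ which is attached along $\partial Y\times[0,3]$ and
$\partial Y\times[3,6].$ The free edge $\partial Y_2$ of $R_0$ contributes
a suture between these two annuli. Since $\Pi$ consists of two annuli
joined by a band, $S^3(R_0)$ is $M_0$ with one product handle attached.
The annuli $\partial Y\times[1,3]$ and $\partial Y\times[3,5]$ are the two
sides of a collar of $\partial Y_2$ in $R_0.$ So we have a presentation
\eqref{eq:X} with $f=\mathrm{id}$ in which
\begin{equation}\label{eq:b}
H_+\cap R_+=\iota_+(A(b)),\qquad H_-\cap R_-=\iota_-(A(b)).
\end{equation}

Choose two disjoint parallel arcs that join the two boundary components
of $R_0,$ each meeting $b$ once. Plumb Hopf bands of opposite signs along
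them, with cores $\kappa_1$ and $\kappa_2,$ so that
$f^{-1}=T_{\kappa_2}^{-1}T_{\kappa_1}.$ The resulting surface $R_1$ has
genus $g-1$ and two boundary components. One of these, say $\eta,$
cobounds a pair of pants with $\kappa_1$ and $\kappa_2.$ The curve $b$ is
non-separating in $R_1,$ since it meets $\kappa_1$ once. The map
$T_{\kappa_2}^{-1}T_{\kappa_1}$ pushes $\eta$ once around $\kappa_1,$ so
\[
b'=T_{\kappa_2}^{-1}T_{\kappa_1}(b)
\]
is obtained by sliding $b$ over $\eta.$ In particular, $b'$ is
non-separating and disjoint from $b.$ It is not isotopic to $b,$ because
$R_1$ has genus at least two.

Finally, let $\alpha$ be any arc joining the two boundary components of
$R_1,$ with endpoints in a fixed position. Plumb a Hopf band along
$\alpha,$ with core $\kappa.$ We write $T=T_\kappa,$ and choose the sign so
that $f^{-1}=TT_{\kappa_2}^{-1}T_{\kappa_1}.$ We obtain a genus $g$ Seifert
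surface $R$ of a knot $K_\alpha\subset S^3.$ Put
\[
c=f^{-1}(b)=T(b').
\]

\begin{prop}\label{prop:knots}
The sutured manifold $M=S^3(R)$ does not depend on $\alpha.$ The knot
$K_\alpha$ has genus $g,$ we have $\HFK(K_\alpha,g)\approx\mathbb{Z}^2,$
and the pair $(b,c)$ is capped by $Y.$ If no essential non-peripheral
curve on $R$ is disjoint from both $b$ and $c$ up to isotopy, then
$K_\alpha$ is hyperbolic.
\end{prop}

\begin{proof}
The manifold $M$ is $M_0$ with four product handles attached in fixed
positions. By Lemma \ref{lem:M0} and Theorem \ref{thm:sfh} we get
$\HFK(K_\alpha,g)\approx\mathbb{Z}^2.$ So $R$ has minimal genus, and in
particular it is incompressible. The handles miss $H_\pm,$ and attaching
product handles to a product gives a product. Together with
\eqref{eq:b}, this shows that $(b,c)$ is capped by $Y.$

For the last statement, write $M=V\cup(W\times I),$ where $V$ meets
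$W\times I$ in the union $\mathcal V$ of four longitudinal product
annuli. The surface $W$ has two components. One is $Y,$ and the other
consists of three annuli joined by four bands. Both have negative Euler
characteristic. The curves $\iota_\pm(b)$ lie in $\partial V$ and are
parallel to the core of $V.$

Let $\mathcal A\subset M$ be an incompressible annulus with boundary in
$R_+\cup R_-$ that is not parallel into $R_+\cup R_-.$ Isotope it so that
$\mathcal A\cap\mathcal V$ has the fewest components. We claim that there
are no arcs of intersection. If some arc were inessential in
$\mathcal V,$ an outermost one would give either a
$\partial$-compression of $\mathcal A$ towards $R_\pm$ or an isotopy
reducing the intersection. Both are impossible. So every arc joins $R_+$
to $R_-,$ and spans both $\mathcal A$ and $\mathcal V.$ If there is such
an arc, then some component of $\mathcal A\cap V$ is a disc that meets
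$\mathcal V$ in two spanning arcs. A meridian disc of $V$ meets all four
annuli of $\mathcal V.$ So our disc is parallel into $\partial V,$ and its
two arcs lie on the same annulus. It can then be pushed across this
annulus, contradicting minimality. This proves the claim.

Thus $\partial\mathcal A$ misses $\mathcal V,$ and hence can be isotoped
off $\iota_\pm(b).$ Suppose in addition that both curves of
$\partial\mathcal A$ are parallel to the suture of $M.$ Distinct boundary
components of $W$ are not homotopic, so $\mathcal A$ misses $\mathcal V.$
It then lies in $W\times I,$ and is parallel to the suture.

Now let $\mathcal T$ be an incompressible torus in $X(K_\alpha),$ chosen in
its isotopy class to meet $R\times\{0\}$ minimally. Since $M$ is a
handlebody, the intersection is non-empty, and it cuts $\mathcal T$ into
annuli as above. Looking at the two sides of $R\times\{0\},$ we see that
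each curve of intersection can be isotoped off $b,$ and also off
$f^{-1}(b)=c.$ By hypothesis all these curves are peripheral in $R.$ So
all the annuli are parallel to the suture, and $\mathcal T$ is boundary
parallel. Hence $K_\alpha$ is not a satellite knot. It is not fibred, so
it is not a torus knot. By Thurston's theorem \cite{Th} it is hyperbolic.
\end{proof}

It remains to choose $\alpha$ so that $(b,c)$ has many nested tight chains.

\begin{thm}\label{thm:main}
For every $g\ge3$ and $n>0$ there is a hyperbolic knot $K\subset S^3$ of
genus $g$ with $\HFK(K,g)\approx\mathbb{Z}^2$ that has pairwise disjoint
incompressible Seifert surfaces $S_0,\dots,S_n$ of genera
\[
g(S_k)=5g-10+5n+k.
\]
In particular, $MS(K)$ is a single point, while $\dim IS(K)\ge n.$
\end{thm}

\begin{proof}
Shrink $R_1$ slightly, so that its complement in $R$ is a pair of pants.
Let $\beta$ be the cocore of the last band, which is an arc in this pair
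of pants. Put $L=10C.$

\emph{Step 1: the choice of $\alpha.$} We choose, inside $R_1,$
non-separating curves $q_0=b,q_1,\dots,q_{2n},$ one-holed tori
$P_1,\dots,P_{2n},$ and one-holed genus two surfaces $Z_1,\dots,Z_n.$ We
require that
\[
A(q_{i-1})\cup A(q_i)\subset\operatorname{Int}P_i,\qquad
P_{2j-1}\cup P_{2j}\subset\operatorname{Int}Z_j.
\]
Writing $p_i=\partial P_i,$ $z_j=\partial Z_j$ and
$E_0=R_1\setminus q_{2n},$ we also require the following.
\begin{enumerate}
\item[(C1)] $d_{P_i}(q_{i-1},q_i)\ge L$ and $i(q_i,b)>0,$ for
$1\le i\le2n.$
\item[(C2)] $d_{Z_j\setminus q_{2j-1}}(p_{2j-1},p_{2j})\ge L,$ for
$1\le j\le n.$
\item[(C3)] $d_{R_1\setminus q_0}(b',z_1)\ge L,$ and
$d_{R_1\setminus q_{2j}}(z_j,z_{j+1})\ge L$ for $1\le j<n.$
\item[(C4)] $\alpha\subset E_0,$ and $d_{E_0}(x,\alpha)\ge L$ for
$x\in\{z_n,b,b'\}.$
\end{enumerate}

The choices are made in order, each time using (D2). Start with any
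$A(b)\subset P_1\subset Z_1,$ and apply a suitable diffeomorphism of
$R_1\setminus b$ to $P_1$ and $Z_1$ to get the first part of (C3).
Suppose that $P_i$ has been chosen. The curve $b$ cuts $P_i,$ because it
equals or meets $q_{i-1}.$ Choose a curve $q_i\subset P_i$ at distance at
least $L$ from both $q_{i-1}$ and $b.$ By (D1), this gives (C1). If
$i=2j-1,$ let $P_{i+1}$ be the image of $P_i$ under a diffeomorphism of
$Z_j\setminus q_i$ for which (C2) holds. If $i=2j<2n,$ let $P_{i+1}$ and
$Z_{j+1}$ be the images of $P_i$ and $Z_j$ under a diffeomorphism of
$R_1\setminus q_i$ for which (C3) holds.

The curve $q_{2n}$ meets $b,$ whereas $b$ and $b'$ are disjoint. So neither
$b$ nor $b'$ is isotopic to $q_{2n},$ and both cut $E_0.$ So does $z_n.$ Take
an arc in $E_0$ with the prescribed endpoints on $\partial R_1,$ and apply
(D2) once more to obtain $\alpha$ satisfying (C4). Let $K=K_\alpha.$ Note
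that $T$ fixes $A(q_{2n}).$

We will use the following observation.
\begin{equation}\label{eq:twist}
\begin{gathered}
\text{If $x\subset R_1$ is a curve with $i(x,\alpha)>0,$}\\
\text{then $T^{\pm1}x$ cuts $E_0$ and $d_{E_0}(T^{\pm1}x,\alpha)\le C.$}
\end{gathered}
\end{equation}
Indeed, each of the arcs $T^{\pm1}\beta$ meets $R_1$ in a copy of $\alpha.$
Hence
\[
i(T^{\pm1}x,\beta)=i(x,T^{\mp1}\beta)=i(x,\alpha)>0.
\]
An essential curve on $R$ that does not cut $E_0$ is isotopic to $q_{2n}$ or
to a component of $\partial R_1$ or $\partial R,$ and all of these miss
$\beta.$ So $T^{\pm1}x$ cuts $E_0.$ It is disjoint from $T^{\pm1}\beta,$ so
\eqref{eq:twist} follows from (D1). By (C4) and (D1), the observation
applies to $x=z_n,$ $b$ and $b'.$

\emph{Step 2: the chains.} For $0\le k\le n$ let $\mathcal C_k$ be the
sequence
\begin{multline*}
(q_0,Z_1,q_2,\dots,Z_k,q_{2k},\ P_{2k+1},q_{2k+1},\dots,P_{2n},q_{2n},\\
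TZ_n,Tq_{2n-2},TZ_{n-1},\dots,TZ_1,Tq_0).
\end{multline*}
We have $Tq_{2n}=q_{2n},$ and $Tq_0=Tb$ is disjoint from $c=Tb'.$ So
$\mathcal C_k$ is a chain for $(b,c).$ We show that it is tight.

First we check (T1). Suppose that $a_0$ and $a_1$ are disjoint essential
arcs in $P_i$ with $i(a_0,q_{i-1})\le2$ and $i(a_1,q_i)\le2.$ Then (D1)
gives $d_{P_i}(q_{i-1},q_i)\le3C,$ contradicting (C1). Next suppose that
$a_0$ and $a_1$ are disjoint essential arcs in $Z_j$ with
$i(a_0,q_{2j-2})\le2$ and $i(a_1,q_{2j})\le2.$ Consider the sequence
\[
p_{2j-1},\ q_{2j-2},\ a_0,\ a_1,\ q_{2j},\ p_{2j}.
\]
Every term cuts $Z_j\setminus q_{2j-1}.$ For the arcs this holds because
they end on $z_j,$ and for $q_{2j-2}$ and $q_{2j}$ it follows from (C1).
Consecutive terms meet at most twice, so
$d_{Z_j\setminus q_{2j-1}}(p_{2j-1},p_{2j})\le5C.$ This contradicts (C2).
Applying $T$ gives (T1) for $TZ_j.$

Now we check (T2) at a curve $q$ of the chain, for the relevant pair of
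curves $x,x'.$ Suppose that $E\subset R\setminus q$ is an essential
subsurface whose boundary contains $\partial A(q).$ Every essential arc
in $R\setminus q$ that ends on $\partial A(q)$ cuts $E.$ So by (D1) it
suffices to find such an $E$ with $d_E(x,x')>3C.$ There are four cases.
\begin{itemize}
\item If $q=q_{2j-1},$ then $x=p_{2j-1}$ and $x'=p_{2j}.$ We take
$E=Z_j\setminus q$ and use (C2).
\item If $q=q_{2j}$ with $0<j<n,$ then $x\in\{p_{2j},z_j\}$ and
$x'\in\{p_{2j+1},z_{j+1}\}.$ We take $E=R_1\setminus q.$ Since $p_{2j}$
misses $z_j$ and $p_{2j+1}$ misses $z_{j+1},$ condition (C3) gives
$d_E(x,x')\ge L-2C.$
\item If $q=q_{2n},$ then $x\in\{p_{2n},z_n\}$ and $x'=Tz_n.$ We take
$E=E_0.$ By (C4) and \eqref{eq:twist} we have $d_E(x,x')\ge L-2C.$
\item If $q=Tq_{2j}$ with $0\le j<n,$ then $x=Tz_{j+1}.$ Moreover,
$x'=Tz_j$ for $j>0,$ and $x'=Tb'$ for $j=0.$ We take
$E=T(R_1\setminus q_{2j})$ and use (C3).
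\end{itemize}
Thus $\mathcal C_k$ is tight.

\emph{Step 3: the surfaces.} Let $S_k$ be the surface of $\mathcal C_k.$ By
Proposition \ref{prop:knots} and Theorem \ref{thm:chain}, it is an
incompressible Seifert surface of $K.$ We have $\chi(P_i)=-1,$
$\chi(Z_j)=-3$ and $\chi(Y)=5-2g,$ so
\[
\chi(S_k)=(1-2g)+4(5-2g)-2\bigl(3k+2(n-k)+3n\bigr).
\]
This gives the stated genus. In particular, the $S_k$ are pairwise
inequivalent.

Fix the heights in \eqref{eq:U} for $\mathcal C_0.$ For $\mathcal C_k$ use the
same heights, letting $Z_j$ extend from the bottom of $P_{2j-1}$ to the top
of $P_{2j}$ for each $j\le k.$ The corresponding regions then satisfy
$U_0\subset U_1\subset\dots\subset U_n,$ and all the $S_k$ agree in $M.$ Push
$S_k$ out of $U_k\cup H_+$ and into $H_-$ by a small distance that
increases with $k.$ This makes the surfaces pairwise disjoint.

\emph{Step 4: hyperbolicity.} Suppose that $\xi$ is an essential
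non-peripheral curve on $R$ with $i(\xi,b)=i(\xi,Tb')=0.$ By (C4) and
\eqref{eq:twist} we have $d_{E_0}(b,Tb')\ge L-C>2C.$ So by (D1) the curve
$\xi$ does not cut $E_0.$ It is not isotopic to $q_{2n},$ which meets $b.$
Hence it is isotopic to a component of $\partial R_1,$ and
$i(\xi,T\beta)=1.$ It follows that $T^{-1}\xi$ meets $\beta$ essentially, and
therefore cuts $E_0.$ But $T^{-1}\xi$ is disjoint from $T^{-1}b$ and from
$b',$ and (C4) and \eqref{eq:twist} also give
$d_{E_0}(T^{-1}b,b')\ge L-C>2C.$ This contradicts (D1).

So there is no such $\xi,$ and Proposition \ref{prop:knots} shows that $K$ is
a hyperbolic knot of genus $g$ with $\HFK(K,g)\approx\mathbb{Z}^2.$
Finally, $MS(K)$ is a single point by \cite{J3}.
\end{proof}

\begin{cor}
For every $g\ge3$ there is a taut sutured handlebody $M$ such that
$\dim IS(K)$ is unbounded among the hyperbolic genus $g$ knots $K$ whose
unique minimal genus Seifert surface has complement $M.$ In particular,
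$\dim IS(K)$ is not bounded by any function of $g(K),$ the complex $MS(K)$
and the group $\HFK(K,g(K)).$
\end{cor}

\begin{proof}
By Proposition \ref{prop:knots}, for fixed $g$ all the knots in Theorem
\ref{thm:main} have the same $M.$
\end{proof}

\begin{rem}
The rank in Theorem \ref{thm:main} cannot be lowered, since a knot of top
rank one is fibred and has a unique incompressible Seifert surface.

We have not decided whether there are similar examples of genus one or
two. Moreover, our result concerns only the top Alexander grading. We do
not control the lower groups $\HFK(K_\alpha,j),$ and we leave open whether
the full knot Floer homology of a knot bounds $\dim IS(K).$
\end{rem}

\end{document}
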